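# Localized structures of all orders:

Claude

*Autonomous unpublished manuscript*

## A local measure of the distance from $N$-soliton solutions

Zarmi has associated with several evolution equations a functional that vanishes on a single traveling wave and turns multi-wave solutions into localized structures. That functional is treated here as the first member of a sequence, $R_N[u]$, which vanishes on solutions with at most $N$ waves and is confined to the regions where $N+1$ waves meet. For the KdV equation, matching upper and lower bounds on $R_N$ are proved, and $R_N$ is shown to be the unique differential polynomial of lowest weight that vanishes on all $N$-soliton solutions. The main result is that $R_N/R_{N-1}$ is equivalent to the local distance of $u$ from the $N$-soliton solutions, with constants that do not depend on how many solitons $u$ contains. The total mass of the humps of $R_1$ is computed, and an integrable system that couples solitons to humps is given. Localization is also proved for the NLS, modified KdV, (1+1)-dimensional Sine-Gordon, Burgers and KP II equations.

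## 1. Introduction

Functionals that vanish on a single soliton isolate the part of a solution that is due to interactions. They were studied by Zarmi in Refs. [1-3]. For the KdV equation, the simplest one is

$$R[u]=u^3+uu_{xx}-u_x^2 . \tag{1}$$

Ref. [1] states that $R$ maps multi-soliton solutions onto positive, localized humps, and illustrates this by examples. It then extends the evolution equation into coupled equations for $u$ and $R$, and asks whether such a system is integrable and whether it has further solutions.

This paper passes from one soliton to any number, $N$, and determines what the size of the resulting functionals, $R_N$, measures. Let $u$ be a KdV solution with more than $N$ solitons, whose wave numbers do not exceed $\kappa$. It is shown that, at every point $(t_0,x_0)$,

$$c\,\frac{R_N}{R_{N-1}}(t_0,x_0)\le\inf_v\max_{|x-x_0|\le L}|u(t_0,x)-v(t_0,x)|\le C\,\frac{R_N}{R_{N-1}}(t_0,x_0), \tag{2}$$

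where $v$ runs over all $N$-soliton solutions. The positive constants are explicit and depend only on $N$, $\kappa$ and $L$. In particular, $R[u]/u$ is equivalent to the local distance from a single soliton, even in an arbitrarily dense soliton gas. The upper bound extends to space-time windows. It implies that the number of solitons needed to reproduce $u$ in a window grows at most linearly with the size of the window.

The algebraic ingredients are known. Hankel determinants of Riccati coefficients solve the Toda chain [4, 5], whose shift is the Schlesinger transformation of the AKNS hierarchy [6, 7]. A sequence of ordinary differential equations for $N$-soliton profiles is discussed by Ryssev [8]. The positive measure used below, and the associated bounds on $u$, are due to Marchenko and Lundina [9-11], and the nonnegativity of $R_N$ is implicit in their theory. The contributions of this paper are Eq. (2) and its space-time form, the sharp localization bounds, the uniqueness of $R_N$ and the mass formula.

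The closest recent work on local approximation is that of Doyon [12]. He removes distant solitons while retaining the wave numbers of the others, under conditions on the spectrum and on the soliton density. The approximant constructed here has new wave numbers, but requires only the bound $\kappa$.

Section 2 treats soliton equations in (1+1) dimensions, beginning with KdV. The Burgers and KP II equations follow in Sections 3 and 4. Section 5 lists what remains open. The constructions of the solutions are given in the Appendices.

## 2. Soliton equations in (1+1) dimensions

### 2.1 The KdV equation

The $M$-soliton solutions of

$$u_t=6uu_x+u_{xxx} \tag{3}$$

are given by a Wronskian:

$$u=2\partial_x^2\log \mathrm{Wr}(f_1,\dots,f_M),\quad f_j=e^{\theta_j}-(-1)^je^{-\theta_j},\quad \theta_j=k_j(x+4k_j^2t)+\delta_j . \tag{4}$$

Throughout, $0<k_1<\dots<k_M\le\kappa$, and the real phases $\delta_j$ are arbitrary.

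### 2.1.1 The functionals $R_N[u]$

It is convenient to start from two functions, $q$ and $r$. Define

$$a_0=q,\qquad a_{n+1}=\partial_xa_n+r\sum_{i+j=n-1}a_ia_j , \tag{5}$$

$$R_N=\det(a_{i+j})_{0\le i,j\le N},\qquad h_N=R_N/R_{N-1},\qquad R_{-1}=1 . \tag{6}$$

Then $R_0=q$ and $R_1=q^3r+qq_{xx}-q_x^2$. The choices $(q,r)=(u,1)$, $(u,u)$ and $(u,u^*)$ give the functionals of Ref. [1] for the KdV, modified KdV and NLS equations, respectively. In the KdV case,

$$a_1=u_x,\quad a_2=u_{xx}+u^2,\quad a_3=u_{xxx}+4uu_x,\quad a_4=u_{xxxx}+6uu_{xx}+5u_x^2+2u^3 . \tag{7}$$

Two known facts are derived in Appendix I. First, $N$ applications of the Schlesinger transformation,

$$(q,r)\mapsto\big(q\,(qr+\partial_x^2\log q),\;1/q\big), \tag{8}$$

produce the pair $(h_N,1/h_{N-1})$.

Second, let $F=\sum_lE_l$ be a finite sum of nonzero exponentials, $\partial_xE_l=z_lE_l$, with distinct $z_l$. With $\Delta$ the Vandermonde determinant, the Cauchy-Binet formula gives

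$$T_n\equiv\det(\partial_x^{i+j}F)_{0\le i,j<n}=\sum_{|I|=n}\Delta(z_I)^2\prod_{l\in I}E_l,\qquad T_0=1 . \tag{9}$$

Then

$$q=\frac{T_{s+1}}{T_s},\quad r=\frac{T_{s-1}}{T_s}\quad\Longrightarrow\quad R_N=\frac{T_{s+N+1}}{T_s}. \tag{10}$$

### 2.1.2 Profile and mass of the humps

Let $l=-M,\dots,M$, and set

$$z_{\pm j}=\pm2k_j,\quad \eta_{\pm j}=\pm2\theta_j,\quad z_0=\eta_0=0,\quad D_l=\prod_{l'\ne l}(z_l-z_{l'}),\quad E_l=\frac{e^{\eta_l}}{|D_l|}.$$

Eq. (9) becomes

$$T_n=\sum_{|I|=n}\frac{\exp\sum_{l\in I}\eta_l}{\prod_{l\in I,\;l'\notin I}|z_l-z_{l'}|}. \tag{11}$$

Replacing $I$ by the negative of its complement shows that $T_n=T_{2M+1-n}$. Appendix II shows that $T_{M+1}$ is a constant multiple of the square of the Wronskian in Eq. (4). Thus, for $s=M+1$, one has $r=1$ and $q=qr=\partial_x^2\log T_{M+1}=u$. Eq. (10) yields

$$R_N[u]=0\quad(M\le N),\qquad R_N[u]=\frac{T_{M-N-1}}{T_M}>0\quad(M>N). \tag{12}$$

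At a given point, let $d_1\le\dots\le d_M$ be the numbers $|\theta_j|$ in increasing order. For $n\le M$, the largest exponent in Eq. (11) is twice the sum of the $n$ largest $d_j$. All coefficients in Eq. (11) are positive and depend only on the wave numbers.

*Hence, for $M>N$, throughout the $x$-$t$ plane,*

$$c_1e^{-2(d_1+\dots+d_{N+1})}\le R_N[u]\le c_2e^{-2(d_1+\dots+d_{N+1})}, \tag{13}$$

*with positive constants that depend on the wave numbers but not on the phases.*

Thus $R_N$ is appreciable exactly where $N+1$ of the lines $\theta_j=0$ are close. These lines have distinct slopes, so $d_1+d_2$ is comparable to the distance from the nearest crossing. The case $N=1$ therefore proves the positivity and exponential localization stated in Ref. [1], with the exact exponent.

The integral of the humps can also be found. Eq. (3) conserves $H=\int(u^3-\frac12u_x^2)\,dx$ and implies $(u^2)_t=(4u^3+2uu_{xx}-u_x^2)_x$. Consequently,

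$$\int R_1\,dx=\int(u^3-2u_x^2)\,dx=-5H-\frac32\frac{d}{dt}\int xu^2\,dx . \tag{14}$$

As $t\to\pm\infty$, $u$ separates into single solitons, with exponentially small errors [13]. Soliton $j$ has velocity $-4k_j^2$. It contributes $16k_j^3/3$ to $\int u^2dx$ and $32k_j^5/5$ to $H$. Its total displacement due to collisions is

$$X_j=\frac1{k_j}\sum_{i\ne j}\operatorname{sgn}(k_i-k_j)\log\left|\frac{k_i+k_j}{k_i-k_j}\right| .$$

When Eq. (14) is integrated over time, the terms linear in $t$ cancel, leaving $-8\sum_jk_j^3X_j$. Therefore

$$\iint R_1[u]\,dx\,dt=8\sum_{i<j}(k_j^2-k_i^2)\log\frac{k_j+k_i}{k_j-k_i}. \tag{15}$$

The mass is a sum over pairs, even when all the solitons collide at once.

### 2.1.3 Connection with a moment problem

The following form of Marchenko's representation [9, 11] is proved in Appendix II.

**(A)** At each point there is a positive measure $\sigma$, with exactly $M$ atoms, such that

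$$a_n=\int p^n\,d\sigma(p),\qquad \operatorname{supp}\sigma\subset[-2\kappa,2\kappa],\qquad a_0=u\le2\kappa^2 . \tag{16}$$

**(B)** Every positive measure with $N$ atoms arises in this way, at a prescribed point, from an $N$-soliton solution.

**(C)** If the measure in (B) is the $N$-point Gauss quadrature of the measure in (A), then the wave numbers of the $N$-soliton solution do not exceed $\kappa$.

For $1\le N<M$, the classical formula for a ratio of Hankel determinants [14] gives

$$h_N=\min_P\int P^2d\sigma\le8\kappa^{2N+2}, \tag{17}$$

where $P$ runs over monic polynomials of degree $N$. The inequality follows by choosing the monic Chebyshev polynomial of $[-2\kappa,2\kappa]$, which is bounded there by $2\kappa^N$.

### 2.1.4 Uniqueness of $R_N[u]$

Assign scaling weights 2 and 1 to $u$ and $\partial_x$. Then $a_n$ has weight $n+2$, and $R_N$ has weight $(N+1)(N+2)$.

*Let $N\ge1$. A nonzero polynomial in $u,u_x,\dots$ of weight $W$ that vanishes on all $N$-soliton solutions has $W\ge(N+1)(N+2)$. Equality holds only for constant multiples of $R_N$.*

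The case $N=1$, $W=6$ was found in Refs. [1, 2]. For the general case, note that $a_n=\partial_x^nu+$ (terms with lower derivatives). The polynomial can therefore be rewritten in the variables $a_n$. Its part of degree $\nu$ in these variables has the form

$$\int\Phi(p_1,\dots,p_\nu)\,d\sigma(p_1)\cdots d\sigma(p_\nu),$$

where $\Phi$ is a symmetric homogeneous polynomial of degree $W-2\nu$. By (B), the sum of these parts vanishes for all positions and masses of $N$ atoms. Comparing coefficients of monomials in the masses shows that each $\Phi$ vanishes whenever its arguments take at most $N$ distinct values.

Suppose $\Phi\ne0$. Choose a point where $\Phi$ is nonzero and the number, $n$, of distinct arguments is least. Then $n\ge N+1$. Let $\mu_1,\dots,\mu_n$ be the multiplicities, and let $g(y_1,\dots,y_n)$ be the nonzero polynomial obtained from $\Phi$ by inserting each $y_i$ exactly $\mu_i$ times.

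By minimality, $g=0$ on the hyperplane $y_i=y_j$, so that $(\partial_i+\partial_j)g=0$ there. The symmetry of $\Phi$ gives $\partial_ig/\mu_i=\partial_jg/\mu_j$ on the same hyperplane. Both derivatives thus vanish there, and $\Delta(y)^2$ divides $g$. It follows that

$$W=2\nu+\deg\Phi\ge2n+n(n-1)\ge(N+1)(N+2).$$

Equality forces $\nu=n=N+1$ and $\Phi\propto\Delta^2$. By Heine's formula [14], the integral of $\Delta^2$ is $(N+1)!\,R_N$.

### 2.1.5 Distance from $N$-soliton solutions

*Let $1\le N<M$, and fix $(t_0,x_0)$. There is an $N$-soliton solution $v$, with wave numbers at most $\kappa$, such that, for all $t$ and $x$,*

$$|u-v|(t,x)\le\frac{2h_N(t_0,x_0)}{(2\kappa)^{2N}}\exp\big(6\kappa|x-x_0|+160\kappa^3|t-t_0|\big). \tag{18}$$

*Conversely, for every $L>0$ and every solution $v$ with at most $N$ solitons, whatever its wave numbers,*

$$\max_{0\le x-x_0\le L}|u-v|(t_0,x)\ge\frac{\omega^{2N}}{\cosh(L\sqrt{3K})}\,h_N(t_0,x_0), \tag{19}$$

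$$K=2\kappa^2e^{2\kappa L},\qquad \omega=\frac{\ell\,e^{-2\kappa\ell}}{1+e^{2\kappa\ell}},\qquad \ell=\frac L{2N}.$$

Together, these give Eq. (2). In both derivations, $t_0=x_0=0$, $h_N$ is evaluated at the origin, and a tilde marks quantities that belong to $v$.

**Derivation of Eq. (18).** By scaling, take $\kappa=1$. Choose $v$ by (B) and (C), so that, at the origin, $\tilde\sigma$ is the $N$-point Gauss quadrature of $\sigma$. By (A), both $|a_n|$ and $|\tilde a_n|$ are at most $2^{n+1}$ everywhere.

For sequences, define

$$\|a\|=\sum_{n\ge0}4^{-n}|a_n|,\qquad (Sa)_n=a_{n+1},\qquad (a\circ b)_n=\sum_{i+j=n-1}a_ib_j .$$

Then $\|Sa\|\le4\|a\|$ and $\|a\circ b\|\le\frac14\|a\|\|b\|$.

The $a_n$ obey the standard KdV conservation laws [15], $\partial_ta_n=\partial_x(a_{n+2}+2ua_n)$ (see Appendix I). Together with Eq. (5), these are ordinary differential equations for the sequence $a$:

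$$\partial_xa=V(a)\equiv Sa-a\circ a,\qquad \partial_ta=S^2V(a)+2a_0V(a)+2a_1a . \tag{20}$$

For both solutions, $|a_0|\le2$, $|a_1|\le4$, $\|a\|\le4$, $\|Sa\|\le8$ and $\|V(a)\|\le12$. The difference $y=a-\tilde a$ therefore obeys

$$\|\partial_xy\|\le(4+2)\|y\|,\qquad \|\partial_ty\|\le(96+24+8)\|y\|+24|y_0|+8|y_1|\le160\|y\| . \tag{21}$$

The error of Gauss quadrature for a smooth function $f$ is $h_Nf^{(2N)}(\xi)/(2N)!$, for some $\xi\in[-2,2]$ [14]. Applying this to $f=p^n$ gives

$$\|y(0,0)\|\le h_N\sum_{n\ge2N}\binom n{2N}2^{n-2N}4^{-n}=2\cdot4^{-N}h_N . \tag{22}$$

Since $|u-v|\le\|y\|$, Gronwall's inequality, applied first in $x$ and then in $t$, yields Eq. (18).

**Derivation of Eq. (19).** At $t=0$, define

$$A(\alpha,x)=\sum_na_n(x)\frac{\alpha^n}{n!}=\int e^{p\alpha}d\sigma(p).$$

Eq. (5) becomes Simon's equation [16],

$$\partial_\alpha A=\partial_xA+A*A,\qquad A(0,x)=u(0,x),$$

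where $*$ denotes convolution over $[0,\alpha]$. By Eq. (16), $|A|\le K$ for $0\le\alpha\le L$.

Let $\varepsilon$ be the left-hand side of Eq. (19), and put

$$B=A-\tilde A,\qquad G(\alpha)=\max_{0\le x\le L-\alpha}|B(\alpha,x)| .$$

One has $\partial_\alpha B-\partial_xB=(2A-B)*B$. Integration along the lines $\alpha+x=\text{const}$ gives

$$G(\alpha)\le\varepsilon+\int_0^\alpha\!\int_0^s\big(2K+G(s-\beta)\big)G(\beta)\,d\beta\,ds . \tag{23}$$

If $\varepsilon\cosh(L\sqrt{3K})\ge K$, then Eq. (19) follows from Eq. (17), because $\omega<1/(4\kappa)$. Assume the opposite. As long as $G\le K$, Eq. (23) implies $G(\alpha)\le\varepsilon\cosh(\alpha\sqrt{3K})<K$. By continuity, this bound holds up to $\alpha=L$.

Choose real numbers $p_1,\dots,p_N$ that include the atoms of $\tilde\sigma$ at the origin, and define

$$Q(Y)=\prod_{j=1}^N\left(\frac{Y-e^{p_j\ell}}{1+e^{p_j\ell}}\right)^2=\sum_{i=0}^{2N}Q_iY^i,\qquad \sum_i|Q_i|\le1 .$$

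Since $Q(e^{p\ell})$ vanishes on the atoms of $\tilde\sigma$,

$$\int Q(e^{p\ell})\,d\sigma=\sum_iQ_iB(i\ell,0)\le\varepsilon\cosh(L\sqrt{3K}). \tag{24}$$

Let $\hat p_j$ be the point of $[-2\kappa,2\kappa]$ nearest to $p_j$. For fixed $Y>0$, the ratio $|Y-Z|/(1+Z)$ increases as $Z>0$ moves away from $Y$. Hence, for $|p|\le2\kappa$,

$$\frac{|e^{p\ell}-e^{p_j\ell}|}{1+e^{p_j\ell}}\ge\frac{|e^{p\ell}-e^{\hat p_j\ell}|}{1+e^{\hat p_j\ell}}\ge\omega|p-\hat p_j| .$$

By Eq. (17), the left-hand side of Eq. (24) is at least $\omega^{2N}h_N$. This proves Eq. (19).

**The number of solitons needed in a window.** Eqs. (17) and (18) give

$$|u-v|\le16\kappa^2\,4^{-N}\exp\big(6\kappa|x-x_0|+160\kappa^3|t-t_0|\big). \tag{25}$$

Thus, however large $M$ is, $u$ is reproduced to accuracy $\varepsilon$ in the window $|x-x_0|\le L$, $|t-t_0|\le L_t$ by at most $N$ solitons, as soon as

$$N\log4\ge6\kappa L+160\kappa^3L_t+\log(16\kappa^2/\varepsilon). \tag{26}$$

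The linear growth in $L$ cannot be improved. For the constant solution $\kappa^2$, the $a_n$ are the moments of the semicircle measure of mass $\kappa^2$ on $[-2\kappa,2\kappa]$. For its Gauss quadratures, the matrix $J$ of Appendix II has zero diagonal and off-diagonal entries $\kappa$, so (C) holds. The derivation of Eq. (25) then applies, and provides multi-soliton solutions that exceed $3\kappa^2/4$ on $[-L,L]$.

Any $v$ within $\kappa^2/4$ of such a solution exceeds $\kappa^2/2$ on this interval. Testing with the Dirichlet modes of the interval shows that $-\partial_x^2-v$ has at least $\sqrt2\kappa L/\pi-1$ negative eigenvalues. An $N$-soliton potential has exactly $N$ [13].

Finally, Eqs. (18) and (19) persist for locally uniform limits of multi-soliton solutions with a common $\kappa$, at every point where $R_{N-1}>0$. Indeed, all derivatives converge, because Eq. (16) bounds them uniformly, and so do the finite matrices that define $v$.

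### 2.1.6 Extension to an integrable coupled system

The pair $(u,1)$ solves the AKNS system [17],

$$q_t=q_{xxx}+6qr\,q_x,\qquad r_t=r_{xxx}+6qr\,r_x . \tag{27}$$

It is known that Eq. (8) maps solutions of each AKNS flow onto solutions of the same flow [6, 7]. Hence, every pair $(h_N,1/h_{N-1})$ with $N\le M$ solves Eq. (27). For $N=1$, this pair is $(R/u,1/u)$, and one obtains

$$u_t=u_{xxx}-6\frac{u_xu_{xx}}u+6\frac{u_x(u_x^2+R)}{u^2},\qquad \Big(\frac Ru\Big)_t=\Big(\frac Ru\Big)_{xxx}+6\frac R{u^2}\Big(\frac Ru\Big)_x . \tag{28}$$

Ref. [1] points out that the coupled system can be written in many forms. For the form (28), both of its questions can now be answered.

First, Eq. (28) is integrable when $u$ and $R$ are regarded as independent unknowns. It is Eq. (27) in other variables, and inherits its Lax pair and commuting flows.

Second, it has further solutions. Define $w$ by

$$R=wu^3+uu_{xx}-u_x^2 . \tag{29}$$

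Eq. (8) sends $(u,w)$ to $(R/u,1/u)$. Its inverse is the same map with $q$ and $r$ interchanged, and so also preserves Eq. (27). Where $u\ne0$, the solutions of Eq. (28) are therefore in one-to-one correspondence with the solutions $(u,w)$ of Eq. (27). The KdV solutions correspond to $w=1$. The choice $w=u$ shows that the same system also contains the solutions of the modified KdV equation.

### 2.2 NLS equation

For

$$u_t=iu_{xx}+2i|u|^2u , \tag{30}$$

take $(q,r)=(u,u^*)$. Let $z_1,\dots,z_M$ be distinct, with positive real parts, and let the phases $\delta_j$ be complex. For $l=\pm1,\dots,\pm M$, set

$$z_{-j}=-z_j^*,\quad \gamma_j=e^{z_jx+iz_j^2t+\delta_j},\quad \gamma_{-j}=-1/\gamma_j^*,\quad E_l=\gamma_l/D_l , \tag{31}$$

with $D_l=\prod_{l'\ne l}(z_l-z_{l'})$. The double-Wronskian formula [18] for the $M$-soliton solution is then $u=T_{M+1}/T_M$.

Let $d_1\le\dots\le d_M$ now be the ordered values of $\big|\log|\gamma_j|\big|$. Appendix III shows that $u^*=T_{M-1}/T_M$, and that $|T_M|$ lies between positive constant multiples of $e^{d_1+\dots+d_M}$. By Eq. (10), $R_N=T_{M+N+1}/T_M$, which vanishes for $M\le N$.

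For $M>N$, the largest product of $M+N+1$ of the $|\gamma_l|$ is $e^{d_{N+2}+\dots+d_M}$. Hence

$$|R_N|\le C\,e^{-(d_1+\dots+d_{N+1})}, \tag{32}$$

with $C$ independent of the phases. Every other product is smaller by at least a factor $e^{d_{N+2}-d_{N+1}}$. A lower bound of the same form as Eq. (32) therefore holds wherever $d_{N+2}-d_{N+1}$ exceeds a constant determined by the $z_j$. If $M=N+1$, it holds everywhere.

As in Section 2.1.6, $(R/u,1/u)$ solves the corresponding AKNS flow. This gives the integrable coupled system

$$u_t=i\Big(-u_{xx}+2\frac{u_x^2+R}u\Big),\qquad \Big(\frac Ru\Big)_t=i\Big(\frac Ru\Big)_{xx}+2i\frac{R^2}{u^3}. \tag{33}$$

### 2.3 Modified KdV and Sine-Gordon equations

The multi-soliton solutions of $u_t=6u^2u_x+u_{xxx}$ follow from Eq. (31) on replacing $iz_j^2t$ by $z_j^3t$, with $z_j$ and $\gamma_j$ real. The derivation of Eq. (32) uses only $x$-derivatives and allows arbitrary phases, so it applies unchanged. If all $E_l$ are positive, no cancellation occurs in Eq. (9). Then $R_N>0$ for $M>N$, and the lower bound holds everywhere.

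The positivity asserted for this equation in Ref. [1] does need a sign condition. The weights $E_j$ and $E_{-j}$ have the same sign. For $M=2$ and $E_1E_2<0$, one therefore has $T_4>0$, while $T_2$ never vanishes and is negative as $x\to\infty$. In this case $R_1<0$ everywhere.

In light-cone coordinates, the Sine-Gordon equation is $U_{xt}=\sin U$. For an $M$-front solution, $u=U_x/2$ is a modified KdV profile with $z_j^3t$ replaced by $t/z_j$ [17]. Thus $R_N[U_x/2]$ vanishes for $M\le N$ and obeys Eq. (32) otherwise. These functionals differ from the Lorentz-invariant one of Ref. [1].

## 3. Burgers equation

The $M$-front solutions of $u_t=2uu_x+u_{xx}$ are

$$u=\tau_x/\tau,\qquad \tau=1+\sum_{j=1}^Me^{\xi_j},\qquad \xi_j=k_j(x+k_jt)+\delta_j .$$

The ratios $\mu_n=\partial_x^n\tau/\tau$ are differential polynomials, since $\mu_1=u$ and $\mu_{n+1}=\partial_x\mu_n+u\mu_n$. With $\pi_j=e^{\xi_j}/\tau$, the Cauchy-Binet formula gives

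$$R_N[u]\equiv\det(\mu_{i+j+1})_{0\le i,j\le N}=\sum_{|I|=N+1}\Delta(k_I)^2\prod_{j\in I}k_j\pi_j . \tag{34}$$

Here $R_1=u^2u_x+uu_{xx}-u_x^2$ is the functional of Ref. [1], and $R_N=0$ for $M\le N$. If $M>N$ and the $k_j$ are distinct and positive, $R_N$ lies between positive constant multiples of the product of the $N+1$ largest $\pi_j$.

## 4. (1+2) dimensions: KP II equation

The regular line-soliton solutions of the KP II equation have the form $u=2\partial_x^2\log\tau$, where $\tau=\sum_lE_l$ is a sum of positive exponentials with $\partial_xE_l=z_lE_l$ [1, 3]. The numbers $\pi_l=E_l/\tau$ define a probability distribution on the $z_l$. Its cumulants of order $n\ge2$ are $\lambda_n=\frac12\partial_x^{n-2}u$.

Hankel determinants of moments do not depend on the mean. Hence, with $F=\tau$ in Eq. (9),

$$\hat R_N[u]\equiv\frac{4T_{N+2}}{\tau^{N+2}}=4\sum_{|I|=N+2}\Delta(z_I)^2\prod_{l\in I}\pi_l \tag{35}$$

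is a nonnegative differential polynomial in $u$. Its first member is $\hat R_1=4(\lambda_2\lambda_4+2\lambda_2^3-\lambda_3^2)=R[u]$.

The functional $\hat R_N$ counts exponentials rather than solitons, and vanishes if $\tau$ has at most $N+1$ terms. If there are more terms, with distinct $z_l$, it lies between positive constant multiples of the product of the $N+2$ largest $\pi_l$. In particular, $R[u]$ is appreciable exactly at the junctions, where at least three exponentials dominate together.

## 5. Concluding comments

For the KdV equation, the functional of Ref. [1] belongs to a sequence that is singled out by minimal weight. Each member has the profile given by Eq. (13). The ratios of consecutive members measure the local distance from $N$-soliton solutions, uniformly in the number of solitons present.

Three matters are not settled here:

1. Eq. (2) has been proved only for the KdV equation. The proof uses the positivity of $\sigma$, which is not available for general NLS solutions.
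2. Integrability has been established for Eqs. (28) and (33), and not for the particular coupled systems written in Ref. [1].
3. The Sine-Gordon equation in more than one space dimension has not been treated.

## Appendix I: The Riccati series and the Toda chain

By Eq. (5), $m=\sum_na_nz^{-n-1}$ is the unique formal series of this form that solves

$$m_x=zm-q-rm^2 . \tag{I.1}$$

Where $q\ne0$, write $m=q/(z-q_x/q-m_1/q)$. Substitution shows that $m_1$ solves Eq. (I.1) with $(q,r)$ replaced by its image under Eq. (8). Denote the iterates of $q$ by $q_n$, and put $b_n=\partial_x\log q_n$. Then

$$m=\cfrac{q_0}{z-b_0-\cfrac{q_1/q_0}{z-b_1-\cfrac{q_2/q_1}{z-b_2-\cdots}}} . \tag{I.2}$$

The classical expression for the Hankel determinants of such a fraction is $R_N=q_0q_1\cdots q_N$, so that $q_N=h_N$. If some $q_n$ vanishes identically, the fraction terminates, and $R_N=0$ for all $N\ge n$.

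Jacobi's determinant identity gives $\partial_x^2\log T_n=T_{n+1}T_{n-1}/T_n^2$. For the pair in Eq. (10), it follows that $qr=\partial_x^2\log T_s$, and that Eq. (8) replaces $s$ by $s+1$. The product of the $q_n$ telescopes to Eq. (10).

When $n$ does not exceed the number of exponentials, $T_n$ is the Wronskian of linearly independent analytic functions. The divisions above are thus valid outside a discrete set of $x$, and Eq. (10) extends by continuity wherever $T_s\ne0$.

For the KdV equation, setting $\psi_x/\psi=m-z/2$ turns Eq. (I.1) into $\psi_{xx}+u\psi=z^2\psi/4$. The second Lax equation is $\psi_t=(z^2+2u)\psi_x-u_x\psi$. It gives

$$m_t=\partial_x\big[(z^2+2u)m-zu-u_x\big],$$

whose coefficients are the conservation laws used in Eq. (20).

## Appendix II: Construction of KdV solitons from Jacobi matrices

**The middle determinant.** That $T_{M+1}$ is a square is an instance of a familiar property of tau functions of type B [19]. To see it directly, form the matrix with rows $l=-M,\dots,M$ and two groups of columns,

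$$(-1)^lz_l^ie^{\eta_l/2}\quad(0\le i\le M),\qquad z_l^ie^{-\eta_l/2}\quad(0\le i<M).$$

In the Laplace expansion along the first group, the factors $(-1)^l$ cancel the signs of the expansion. The determinant is therefore $\pm\Delta(z)T_{M+1}$.

Replace rows $j$ and $-j$ by $\text{row}(j)\pm(-1)^j\,\text{row}(-j)$. Put $g_0=1$ and $g_j=e^{\theta_j}+(-1)^je^{-\theta_j}$. After constant factors are removed from rows and columns, the rows are

$$\big(\partial_x^ig_j\;\big|\;(-1)^i\partial_x^ig_j\big)\quad(0\le j\le M),\qquad \big(\partial_x^if_j\;\big|\;-(-1)^i\partial_x^if_j\big)\quad(1\le j\le M).$$

Column subtractions make this matrix block triangular. Its determinant is a nonzero constant times $\mathrm{Wr}(g_0,\dots,g_M)\,\mathrm{Wr}(f_1,\dots,f_M)$. Since $\partial_xg_j=k_jf_j$, the two Wronskians are proportional, as required.

**Proof of (A).** Let $J$ be the Jacobi matrix of the measure with masses $E_l$ at the points $z_l$, with rows numbered $n=-M,\dots,M$. Its eigenvalues are the $z_l$, so $\|J\|\le2\kappa$. Its entries are given by the classical formulas [5]

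$$J_{nn}=\partial_x\log\frac{T_{M+n+1}}{T_{M+n}},\qquad J_{n,n+1}^2=\frac{T_{M+n+2}T_{M+n}}{T_{M+n+1}^2}. \tag{II.1}$$

The relation $T_n=T_{2M+1-n}$ implies

$$J_{-n,-n}=-J_{nn},\qquad J_{-n-1,-n}=J_{n,n+1},\qquad J_{01}^2=u . \tag{II.2}$$

Let $J_+$ be the block with indices $1,\dots,M$. Eqs. (I.2) and (II.1) show that $m=u\,[(z-J_+)^{-1}]_{11}$. Thus $\sigma$ is $u$ times the spectral measure of $J_+$, which has $M$ atoms in $[-2\kappa,2\kappa]$. The central column of $J$ has squared length $2u$, so $u\le2\kappa^2$.

**Proof of (B) and (C).** Given a positive measure with $N$ atoms, take its Jacobi matrix as $J_+$ and its mass as $u$. Eq. (II.2) completes $J_+$ to a Jacobi matrix $J$ of size $2N+1$. This matrix anticommutes with the map $y_n\mapsto(-1)^ny_{-n}$. Its eigenvalues, which are simple, can therefore be written as $z_0=0$ and $z_{\pm j}=\pm2k_j$.

Let $E_l$ be the squared first component of the normalized eigenvector with eigenvalue $z_l$. By the symmetry, its squared last component is $E_{-l}$. The corner entry of $(z-J)^{-1}$ is $\beta/\prod_l(z-z_l)$, where $\beta=\prod_nJ_{n,n+1}$. Taking residues gives $E_lE_{-l}=\beta^2/D_l^2$. Hence $E_l=\beta e^{\eta_l}/|D_l|$, with $\eta_{-l}=-\eta_l$.

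Choose the phases in Eq. (4) so that $2\theta_j=\eta_j$ at the prescribed point. A common factor in the $E_l$ does not affect the Jacobi matrix, so this $N$-soliton solution has the required measure. This proves (B).

The Jacobi matrix of the $N$-point Gauss quadrature is the leading $N\times N$ block of the original $J_+$ [14]. Its completion is the central block of the original $J$, whose norm is at most $2\kappa$. This proves (C).

## Appendix III: Construction of NLS solitons

For the data of Eq. (31),

$$T_n=(-1)^{n(n-1)/2}\sum_{|I|=n}\frac{\prod_{l\in I}\gamma_l}{\prod_{l\in I,\;l'\notin I}(z_l-z_{l'})}. \tag{III.1}$$

Conjugate this formula and replace $I$ by the negative of its complement. The result is $T_n^*=(-1)^MT_{2M-n}/\prod_l\gamma_l$, which gives $u^*=T_{M-1}/T_M$.

By Laplace expansion, $\pm\Delta(z)T_M$ is the double Wronskian with rows $(\gamma_lz_l^i\,|\,z_l^i)$, $0\le i<M$. Put $\chi_j=(1+|\gamma_j|^2)^{-1/2}$ and $\phi_j=\gamma_j\chi_j$. Multiplying rows $j$ and $-j$ by $\chi_j$ and $\phi_j^*$ turns them into

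$$(\phi_jz_j^i\;|\;\chi_jz_j^i),\qquad(-\chi_j^*z_{-j}^i\;|\;\phi_j^*z_{-j}^i). \tag{III.2}$$

The determinant with these rows is nonzero for all unit vectors $(\phi_j,\chi_j)\in\mathbb C^2$. To see this, note that a null vector defines polynomials $P$ and $Q$, of degree less than $M$, such that

$$\phi_jP(z_j)+\chi_jQ(z_j)=0,\qquad -\chi_jP^\dagger(z_j)+\phi_jQ^\dagger(z_j)=0,$$

where $P^\dagger(z)=P(-z^*)^*$. Then $PP^\dagger+QQ^\dagger$ vanishes at each $z_j$ and, by symmetry, at each $z_{-j}$. Its degree is at most $2M-2$, so it vanishes identically. On the imaginary axis it equals $|P|^2+|Q|^2$. Hence $P=Q=0$.

By compactness, the modulus of this determinant lies between two positive constants that depend only on the $z_j$. Since $1/|\phi_j\chi_j|=|\gamma_j|+1/|\gamma_j|$, the bounds on $|T_M|$ used in Section 2.2 follow.
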